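# Nonempty Demand under the Weak Axiom of Revealed Preference Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Choices that obey the weak generalized axiom of revealed preference (WGARP) can be rationalized by an asymmetric and strictly increasing preference function. Every such function, however, may leave demand empty at some unobserved budget. We ask which finite datasets can be rationalized with nonempty demand or, equivalently, extend to a demand that obeys WGARP on all budgets. Our main result is that no algorithm answers this question, even when the numbers of goods and observations are fixed and only one observation varies. Hence no finite system of Afriat-type inequalities characterizes these datasets, and no fixed number of hypothetical budgets suffices to test them. Whether a given counterfactual choice is compatible with the theory is also undecidable.

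## 1. Introduction

Afriat's (1967) theorem delivers both a test and a model. The test is the generalized axiom of revealed preference (GARP), which can be checked in polynomial time (Varian 1982). The model is a utility function, which selects a bundle from every budget, observed or not. A dataset that passes the test is therefore a sample from a complete demand.

The demand theory of the weak axiom, begun by Samuelson (1938) and developed by Kihlstrom, Mas-Colell and Sonnenschein (1976), also concerns a consumer who chooses from every budget. Its implications for finite data are less clear. Aguiar, Hjertstrand, Serrano and Evren (2025), henceforth AHSE, prove that WGARP is equivalent to rationalization by an asymmetric and strictly increasing preference function. They also exhibit three observations that satisfy WGARP and a fourth budget at which every possible choice violates it. Such data cannot come from a consumer who always chooses and always obeys the axiom. AHSE ask how WGARP should be strengthened to remove this difficulty.

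Partial answers are available. AHSE show that, with $L$ goods, the absence of cycles of length at most $L$ allows a consistent prediction at one further budget. John (2001) gives linear inequalities that characterize rationalization by a concave nontransitive consumer, whose demand is never empty. Keiding and Tvede (2013) obtain a law-of-demand condition for smooth nontransitive preferences. John (1998) characterizes a weaker notion of convex rationalization, and Quah (2006) rationalizes demand functions that are already given on all budgets. None of these results identifies the finite samples of a complete WGARP demand.

We show that no computable condition identifies them. For any Diophantine equation with a parameter, we construct a dataset in which one observation depends on the parameter. It extends to all budgets if and only if the equation has no solution. Other revealed-preference tests are known to be computationally hard (Echenique 2014). Here there is no test at all, although the model imposes only the budget identity and the weak axiom.

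The source of the difficulty is that restrictions on unobserved choices generate further restrictions. Our observations carry such restrictions around closed loops in price space, and each turn adds one to an unknown of the equation. If the equation has a solution, a contradiction eventually appears. Most of the work lies in the converse, where we must specify a consistent choice at every budget. For this we glue monotone maps together by means of variable positive multipliers.

We borrow three ideas. Encoding polynomials in products of matrices is a standard device (see Bell et al. 2008). Our treatment of cones adapts Minty's (1962) parametrization of monotone sets. The gluing uses the extension theorem of Debrunner and Flor (1964).

Section 2 contains preliminaries and Section 3 states the main result. Section 4 constructs the dataset, Section 5 proves the theorem, and Section 6 concludes. Omitted proofs are in the Appendix.

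## 2. Preliminaries

### 2.1. Revealed Preference and Nonempty Demand

There are $L$ goods, and prices are divided by wealth. A *dataset* is a list $O^T=\{(p^t,x^t)\}_{t=1}^T$ with $p^t\in\mathbb R^L_{++}$, $x^t\in\mathbb R^L_+$ and $p^t\cdot x^t=1$.

**Axiom 1.** (WGARP) A finite or infinite set of observations satisfies WGARP if it contains no $(p,x)$ and $(p',x')$ with $p'\cdot x\le1$ and $p\cdot x'<1$.

**Definition 1.** (Extendability) A dataset is *extendable* if it is contained in a set of observations that satisfies WGARP and includes an observation at every $p\in\mathbb R^L_{++}$.

Following AHSE, a *preference function* is a map $r:\mathbb R^L_+\times\mathbb R^L_+\to\mathbb R$. It is *strictly increasing* if $r(x',y)>r(x,y)$ whenever $x'\ge x$ and $x'\ne x$. It is *asymmetric* if $r(x,y)\ge0$ implies $r(y,x)\le0$, and $r(x,y)>0$ implies $r(y,x)<0$. Its demand $x_r(p)$ consists of the affordable $x$ with $r(x,y)\ge0$ for all affordable $y$. It *rationalizes* $O^T$ if $x^t\in x_r(p^t)$ for every $t$.

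**Lemma 1.** *A dataset is extendable if and only if it is rationalized by an asymmetric and strictly increasing preference function whose demand is nonempty at every budget.*

### 2.2. Monotone and Pseudomonotone Maps

A map $F$ on a subset of a Euclidean space is *monotone* if $(F(y')-F(y))\cdot(y'-y)\ge0$ for all $y,y'$. It is *pseudomonotone* if
$$F(y)\cdot(y'-y)\ge0\quad\Longrightarrow\quad F(y')\cdot(y'-y)\ge0. \tag{1}$$
A demand function $x(\cdot)$ satisfies WGARP exactly when $-x(\cdot)$ is pseudomonotone.

**Theorem.** (Debrunner and Flor 1964) *A monotone map with values in a compact convex set $K$ can be extended to any further point, with a value in $K$, so that it remains monotone.*

By Zorn's lemma, a bounded monotone map thus has a monotone extension to the whole space.

## 3. Main Result

**Theorem 1.** *Let $\mathcal S\subseteq\mathbb N$ be recursively enumerable. There are integers $L$ and $T$, a dataset $O^{T-1}$ with rational entries, and vectors $p(a),x(a)$ of rational functions with rational coefficients, such that $O(a)=O^{T-1}\cup\{(p(a),x(a))\}$ is a dataset for every real $a$. For $a\in\mathbb N$, the following statements are equivalent:*

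*(i) $O(a)$ is extendable.*

*(ii) $O(a)$ is rationalized by an asymmetric and strictly increasing preference function with nonempty demand at every budget.*

*(iii) $a\notin\mathcal S$.*

Taking $\mathcal S$ to be the halting set gives the following consequences.

**Corollary 1.** *There are fixed $L$ and $T$ for which the following hold.*

*(i) No algorithm decides whether a dataset with rational entries is extendable.*

*(ii) For one fixed extendable dataset, no algorithm decides whether a given rational observation $(p,x)$ belongs to one of its extensions.*

*(iii) The set of extendable datasets is not semialgebraic.*

*(iv) For every $k$, some dataset is not extendable, although any $k$ further budgets can be assigned bundles without violating WGARP.*

*Proof.* Statements (i) and (ii) are immediate. If the set in (iii) were semialgebraic, its preimage under $a\mapsto O(a)$ would be a finite union of points and intervals. Then $\mathcal S$ would be finite or cofinite. Finally, the datasets that can be extended to any $k$ budgets form a semialgebraic set, by the Tarski–Seidenberg theorem. This set contains the extendable datasets, and by (iii) the inclusion is strict. ∎

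Statement (iii) excludes every characterization by finitely many polynomial inequalities in the data and finitely many auxiliary unknowns. This is the form of the conditions of Afriat (1967), John (2001), and Brown and Matzkin (1996). Statement (iv) shows that the possibility of predicting one budget, or any fixed number of budgets, is strictly weaker than the existence of a demand.

## 4. The Construction

### 4.1. Equations and Orbits

By the Davis–Putnam–Robinson–Matiyasevich theorem (Matiyasevich 1970), there is an integer polynomial $\Pi$ such that $a\in\mathcal S$ if and only if $\Pi(a,u)=0$ for some $u\in\mathbb Z^n$. We may take $n\geq1$ and $\deg\Pi\ge1$.

Let $\sigma(u)$ list all monomials in $u$ of degree at most $2\deg\Pi$. Adding one to $u_i$ multiplies $\sigma(u)$ by an invertible integer matrix $A_i$. Define $\tau_a$, a polynomial in $a$, by $\tau_a\cdot\sigma(u)=1-2\Pi(a,u)^2$. Then
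$$a\in\mathcal S\quad\Longleftrightarrow\quad\tau_a\cdot\sigma(u)>0\text{ for some }u\in\mathbb Z^n. \tag{2}$$

Let $Y=\mathbb R^m$ be the space of pairs $(\sigma,\tau)$ of vectors of this length, and put
$$B((\sigma,\tau),(\sigma',\tau'))=\tau\cdot\sigma'.$$
The maps $\hat A_i(\sigma,\tau)=(A_i\sigma,A_i^{-\top}\tau)$ generate a group $\mathbb G$ that preserves $B$.

### 4.2. Cells and Walls

The *frame* consists of the $m$ unit vectors of $Y$ and the negative of their sum. A *block* is a set of $m+1$ labels, one for each frame vector. Let $P^0$ consist of three blocks, and put $d=3(m+1)$.

For each $i\le n$, form a cyclic list that begins with the three blocks of $P^0$ and continues with 61 new blocks. Order the labels within the outer blocks of $P^0$ so that different lists traverse $P^0$ with different first labels and different last labels. This is possible since $m\ge n$.

A *cell* is a set of $d$ consecutive labels in a list. A *wall* is the intersection of two consecutive cells. With cells as vertices and walls as edges, we obtain $n$ cycles joined at $P^0$, each of even length greater than $20d$. Call the cells alternately *high* and *low*, with $P^0$ high.

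Wall $j$, with label set $W_j$, borders a high cell $W_j\cup\{j^+\}$ and a low cell $W_j\cup\{j^-\}$. Put $V_j=W_j\cup\{j^+,j^-\}$ and
$$N_j^+=\{l^-: l\ne j\text{ borders the high cell of }j\},\qquad N_j^-=\{l^+: l\ne j\text{ borders the low cell of }j\}.$$

Add one label $*$ that lies in no cell, and let $I$ be the set of all labels. We work in $\mathbb A=\{y\in\mathbb R^I:\sum_by_b=1\}$. Write $e_b$ for the unit vectors, and $\mathbb R^J$ for the vectors supported on $J\subseteq I$.

The *distance* between two labels is the least graph distance between cells containing them. They are *distant* if it is at least two. The label $*$ is distant from all others.

Each cell $P$ has a linear *chart* $\pi_P:\mathbb R^P\to Y$, which sends $e_b$ to the frame vector of $b$. There is one exception: in a cell of list $i$ that wraps around the end of the list, the frame vectors of the labels of $P^0$ are multiplied by $\hat A_i$. Thus adjacent charts agree on their wall, except at the last wall of cycle $i$, where they differ by $\hat A_i$.

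**Lemma 2.** *(i) On a ball of radius $9d$ in the graph, the charts can be made to agree by multiplying them by elements of $\mathbb G$.*

*(ii) Two labels are at distance one exactly when they are $j^+$ and $j^-$ for a wall $j$, which is then unique.*

*(iii) Each label in $\{j^+\}\cup N_j^+$ is distant from each label in $\{j^-\}\cup N_j^-$, apart from the pair $j^+,j^-$.*

*(iv) Two distinct walls $j,k$ border a common cell, or border the two different cells of a third wall, or contain distant labels $b\in W_j$ and $b'\in W_k$.*

Let $\pi_j$ be the resulting chart on $\mathbb R^{V_j}$ that extends the chart of the high cell. Each wall contains a complete block that avoids both of its ends; for the walls of $P^0$, take the middle block. Give every other label of $W_j$ a small rational weight $\alpha>0$. The vectors of the block span $Y$ and sum to zero, so we can choose its weights to obtain a point
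$$\bar y^j\in\mathbb A\cap\mathbb R^{W_j},\qquad\pi_j\bar y^j=0,\qquad\bar y^j_b\ge\alpha\ \text{ for all }b\in W_j.$$
We call $\bar y^j$ the *center* of the wall. If $j\ne l$ border the same cell $P$, the label in $P\setminus W_l$ has weight exactly $\alpha$ in $\bar y^j$. Fix a rational linear right inverse $\iota_j$ of $\pi_j$ with values in $\{y\in\mathbb R^{W_j}:\sum_by_b=0\}$.

We need three bilinear forms. The first is
$$\theta(y,y')=\sum_j\big(y_{j^-}y'_{j^+}-y_{j^+}y'_{j^-}\big).$$
The second is given by $M(e_b,e_{b'})=B(\pi_je_b,\pi_je_{b'})$ if some $V_j$ contains both labels, and is zero otherwise. Lemma 2(i) makes it well defined. For the third, fix $j$ and order each distant pair as $(b,b')$ with $b'\notin V_j$, which is possible since $V_j$ contains no distant pair. Put
$$S_j(y,y')=-\sum_{(b,b')}\big(y_by'_{b'}-y_{b'}y'_b\big).$$

### 4.3. The Dataset

The construction uses small positive rationals $\gamma,\varepsilon,\eta,\xi$ and a large integer $\Omega$, chosen in this order and independently of $a$. The first two come from Lemma 3 below.

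Let $K_P=\{y\in\mathbb A\cap\mathbb R^P:\pi_Py=0\}$, and fix a wall $j_0$ of $P^0$. There are three kinds of *data points*:

- The *auxiliary points* are $\bar y^j\pm\eta u$, for each wall $j$, each of its two cells $P$, and each $u$ in a rational basis of the direction space of $K_P$.
- The *start point* is $\bar y^{j_0}+\eta\,\iota_{j_0}(\sigma(0),0)$.
- The *test point* is $\bar y^{j_0}+\eta\,\iota_{j_0}\big(0,\tau_a/(1+|\tau_a|^2)\big)$.

To a data point $t$ near $\bar y^j$ we assign the vector
$$F(t)=\theta(t,\cdot)+\varepsilon S_j(t,\cdot)+\varepsilon\gamma M(t,\cdot). \tag{3}$$
Then $F(t)\cdot(t-e_*)=\varepsilon$. Moreover, for a cell $P\subset V_j$ that supports $t$,
$$F(t)\cdot(y-t)=\varepsilon\gamma\,B(\pi_Pt,\pi_P(y-t))\qquad\text{for }y\in\mathbb A\cap\mathbb R^P. \tag{4}$$

It remains to turn points into prices. Let $L=|I|-1$ and $\ell(y)=\sum_{b\ne*}y_b$. Choose affinely independent rational points $o^1,\dots,o^L$ in $\mathbb A\cap\{\ell=0\}$, with average $e_*$ and within distance $\xi$ of it. The map
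$$y(p)=\bar y^{j_0}-\Omega e_*+\sum_ip_io^i$$
is an affine bijection from $\mathbb R^L$ onto $\{\ell=1\}$. For large $\Omega$, each point of
$$\mathcal O=\{y\in\mathbb A:y_*=0,\ |y|<2\}$$
corresponds to strictly positive prices.

Suppose that $p\gg0$, that $y(p)$ is a positive multiple of $y\in\mathbb A$, and that $F\cdot(y-o^i)>0$ for all $i$. Define the bundle
$$x_i=\frac{F\cdot(y-o^i)}{\sum_kp_k\,F\cdot(y-o^k)}. \tag{5}$$
Then $p\cdot x=1$. If $y(p')$ is a positive multiple of $y'\in\mathbb A$, then
$$1-p'\cdot x\quad\text{has the sign of}\quad F\cdot(y'-y). \tag{6}$$
To see this, apply the linear functional $u\mapsto F\cdot((\sum_bu_b)y-u)$ to $y(p')-y(p)$.

For small $\xi$, formula (5) applies to every data point. The resulting observations form $O(a)$. Only the test point depends on $a$, and it does so rationally.

## 5. Proof of the Main Result

By Lemma 1, it suffices to show that statements (i) and (iii) of Theorem 1 are equivalent.

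### 5.1. A Solution Refutes the Data

Suppose that $O(a)$ is extendable, and select from an extension a demand function that passes through the observations. For $y=y(p)$ and $y'=y(p')$ in $\mathcal O$, define $G$ by $G(y)\cdot(y'-y)=1-p'\cdot x(p)$. Then $G$ is pseudomonotone. By (6), it is a positive multiple of $F$ along $\mathcal O$ at each data point.

For a cell or wall $J$, consider the set of Minty solutions
$$Z(J)=\{y\in\mathcal O\cap\mathbb R^J:\ G(y')\cdot(y'-y)\ge0\text{ for all }y'\in\mathcal O\cap\mathbb R^J\}.$$
It is convex. By (1) and (4), $Z(P)$ contains the auxiliary points of $P$, and $Z(P^0)$ contains the start point. Hence $Z(P)$ contains a neighborhood in $K_P$ of the center of each wall of $P$. This neighborhood has points on both sides of that wall, since $K_P$ also contains the center of another wall.

**Claim 1.** *If $W$ is a wall of $P$, then $Z(P)\cap\mathbb R^W=Z(W)$.*

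*Proof.* One inclusion is immediate. For the other, take $y\in Z(W)$ and a point $y'\in\mathcal O\cap\mathbb R^P$ off the wall. Choose $t\in Z(P)$ on the side opposite to $y'$. Write $y'-y=\beta(y-t)+u$, where $\beta>0$ and $u$ is parallel to the wall.

Let $y_s=y+su$ for small $s>0$. Then $G(y_s)\cdot u\ge0$ and $G(y_s)\cdot(y_s-t)\ge0$. Since
$$y'-y_s=\beta(y_s-t)+(1-s-\beta s)u,$$
we have $G(y_s)\cdot(y'-y_s)\ge0$. By (1), $G(y')\cdot(y'-y_s)\ge0$. Letting $s\to0$ gives $y\in Z(P)$. ∎

Now take $y\in Z(P)$ and any wall $j$ of $P$. Choose $u$ parallel to the wall with $\pi_Pu=\pi_Py$. For small $s>0$,
$$\bar y^j+su=sy+(1-s)k_s,\qquad\text{where }k_s\in K_P\text{ and }k_s\to\bar y^j.$$
This point therefore belongs to $Z(P)$. By Claim 1, it also belongs to $Z(P')$ for the cell $P'$ across the wall.

Carrying the start point around cycle $i$ in this way multiplies its chart value by a positive multiple of $\hat A_i$ or $\hat A_i^{-1}$, according to the direction of travel. Thus, for every $u\in\mathbb Z^n$, some $y\in Z(P^0)$ has chart value equal to a positive multiple of $(\sigma(u),0)$.

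At the test point $t$ we have $G(t)\cdot(y-t)\le0$. By (4), this says that $\tau_a\cdot\sigma(u)\le0$. It follows from (2) that $a\notin\mathcal S$.

### 5.2. Without a Solution, the Data Extend

Suppose that $a\notin\mathcal S$. Let $\mathcal C$ be the closed convex cone generated by the vectors $\sigma(u)$, and let $\mathcal C^\circ$ be its polar. Then $\tau_a\in\mathcal C^\circ$. The set
$$\mathcal N=\{(\sigma,\tau):\sigma\in\mathcal C,\ \tau\in\mathcal C^\circ,\ \tau\cdot\sigma=0\}$$
is invariant under $\mathbb G$, and it contains the chart value of every data point.

Let $D$ be the closed $\zeta$-neighborhood in $\mathbb A$ of the convex hull of the centers and $e_*$. Put $s_j(y)=\sum_{b\notin W_j}y_b$. Define the *cap* $D_j=D\cap\{s_j\le\rho\}$ and its *cut* $\Sigma_j=D\cap\{s_j=\rho\}$. The next lemma is the central step.

**Lemma 3.** *There are positive numbers $\rho,\zeta$ and positive rationals $\gamma,\varepsilon$, independent of $a$, for which the caps are disjoint and avoid $e_*$, and there are Lipschitz maps $F_j:D_j\to\mathbb R^I$ and $m_j:\Sigma_j\to[1/2,2]$ such that:*

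*(i) $F_j$ is monotone, and is given by (3) at every $t\in D_j\cap\mathbb R^{V_j}$ with $\pi_jt\in\mathcal N$.*

*(ii) The map that equals $m_jF_j$ on each $\Sigma_j$ is monotone on the union of the cuts.*

*(iii) $F_j(y)\cdot(y-e_*)\ge\varepsilon/2$ for all $y\in D_j$.*

The multipliers $m_j$ do not alter any revealed-preference comparison. Their role is to make the maps on different caps compatible with a single monotone map between the caps.

Choose $\eta$ so small that each data point lies in its cap and off the cut. Choose $\xi$ so small that the points $o^i$ lie in the interior of $D$ and outside the caps, and that $F_j(y)\cdot(y-o^i)\ge\varepsilon/4$ on $D_j$. Assign to every $o^i$ the vector $c\nabla\ell$. For small $c>0$, the map in (ii) remains monotone when these points are added. By the Debrunner–Flor theorem it has a monotone extension $\tilde F$ to $\mathbb A$.

Set $F=F_j$ on $D_j\setminus\Sigma_j$, and $F=\tilde F$ on the rest of $D$. Along a segment with direction $u$, the function $F\cdot u$ is nondecreasing on each piece. At a cut it is only multiplied by a positive number. Its sign is therefore nondecreasing, so $F$ is pseudomonotone on $D$. Also, $F(y)\cdot(y-o^i)>0$ whenever $\ell(y)>0$. Outside the caps this holds because monotonicity gives the lower bound $c\ell(y)$.

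Let $U$ be the set of $p\in\mathbb R^L$ such that $y(p)$ lies in the cone over $D$. For strictly positive $p\in U$, define $x(p)$ by (5). These choices agree with the data, and they satisfy WGARP by (6).

The set $U$ is closed and convex. Since the $o^i$ are interior to $D$, it satisfies $U+\mathbb R^L_+\subseteq U$ and contains all large multiples of any $p\gg0$. Let $\lambda(p)$ be the least $\lambda\ge1$ with $\lambda p\in U$. For $p\notin U$, let $x(p)$ be an inward normal of $U$ at $\lambda(p)p$, scaled so that $p\cdot x(p)=1$. Then $x(p)\ge0$, and
$$p'\cdot x(p)\ge\lambda(p)/\lambda(p')\qquad\text{for all }p'\gg0.$$

Suppose that $p\notin U$, $p'\cdot x(p)\le1$ and $p\cdot x(p')\le1$. The first inequality gives $\lambda(p')\ge\lambda(p)>1$, so $p'\notin U$. The second then gives $\lambda(p')=\lambda(p)$, and hence neither inequality is strict. Thus $x(\cdot)$ satisfies WGARP on all budgets. This completes the proof of Theorem 1. ∎

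## 6. Concluding Remarks

Under GARP, consistency of the observations and existence of a consistent demand are the same property. Under WGARP, the first is checked pair by pair and the second is undecidable. Any computable strengthening of WGARP must therefore accept some data that no complete demand generates, or reject some data that one does. Sufficient conditions such as John's remain useful, but none of them can be exact.

Three questions remain. First, our number of goods is fixed but large. With two goods WGARP is equivalent to GARP (Banerjee and Murphy 2006), and we do not know the least $L$ at which undecidability occurs. Second, we impose no continuity, and the demand built in Section 5.2 need not be continuous. Third, our data contain exact ties between distinct bundles. WGARP allows such ties, but Samuelson's axiom in its strict form does not. The theorem thus leaves the continuous and strict variants open.

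## Appendix: Omitted Proofs

### Proof of Lemma 1

Let $r$ be asymmetric and strictly increasing, and take $x\in x_r(p)$ and $y$ with $p\cdot y<1$. Choose an affordable $y'\gg y$. If $r(y,x)\ge0$, then $r(y',x)>0$ and so $r(x,y')<0$, a contradiction. Hence $r(y,x)<0$. This yields both $p\cdot x=1$ and WGARP for the graph of $x_r$.

Conversely, fix an extension. Write $x\succsim y$ if it contains some $(p,x^0)$ with $x\ge x^0$ and $p\cdot y\le1$. Suppose that $x\succsim y$, $x'\ge x$ and $x'\ne x$. Then $x'\succsim y$, and WGARP excludes $y\succsim x'$. Define
$$r(x,y)=\begin{cases}\exp(\sum_ix_i)&\text{if }x\succsim y\text{ and not }y\succsim x,\\0&\text{if }x\succsim y\text{ and }y\succsim x,\\-\exp(-\sum_ix_i)&\text{otherwise.}\end{cases}$$
This function is asymmetric and strictly increasing, and it rationalizes the extension. ∎

### Proof of Lemma 2

Balls of radius $9d$ are trees, and the cells containing a given label form a subtree of diameter at most $2d$. This gives (i).

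The only label in the high cell of $j$ and not in its low cell is $j^+$, and symmetrically for $j^-$. So the subtrees of $j^+$ and $j^-$ lie on opposite sides of the edge $j$. This gives (ii). It also shows that the distances in (iii) are two or three.

For (iv), take a shortest path $P_0,\dots,P_s$ from a cell of $j$ to a cell of $k$, and suppose that $s\ge2$. The labels $b\in P_0\setminus P_1$ and $b'\in P_s\setminus P_{s-1}$ belong to $W_j$ and $W_k$. If $s\le5d$, they are separated by this path within a ball that is a tree. If $s>5d$, their distance is at least $s-4d$. In both cases they are distant. ∎

### Proof of Lemma 3

We choose, in this order, a small $\lambda$, large $\Gamma,\omega,\Lambda$, and small $\rho,\delta,r_0,1/N,\zeta,\gamma,\varepsilon$. The constants $C$ and $O(\cdot)$ depend only on the objects of Sections 4.1 and 4.2. The constants $C_\rho$, $c_\rho>0$ and $O_\rho(\cdot)$ may also depend on $\rho$ and the parameters before it. Nothing in the proof depends on $a$.

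We have $s_j(\bar y^k)\ge\alpha$ for $k\ne j$, and $s_j(e_*)=1$. Hence $|y-\bar y^j|\le C\rho$ on $D_j$, so the caps are disjoint and avoid $e_*$.

**Step 1. Notation.** For $y\in D_j$, write $y_\pm=y_{j^\pm}$, and let $v$ collect the coordinates outside $V_j$. Let $v_\pm$ be the sum of the coordinates in $N_j^\pm$, and let $v_0$ collect the remaining coordinates of $v$. The choice of centers gives
$$z:=\theta(\bar y^j,y)=\alpha(v_--v_+)+(\text{a linear form in }v_0). \tag{7}$$

Let $f=(f_j)$ and $\mu=(\mu_j)$ be families of vector and scalar maps. We measure the monotonicity of $f+\mu\,\theta(y,\cdot)$ in two ways. For $y\in\Sigma_j$ and $y'\in\Sigma_k$ with $j\ne k$, put
$$E(f)=(f_k(y')-f_j(y))\cdot(y'-y),\qquad E(f,\mu)=E(f)+(\mu_k(y')-\mu_j(y))\,\theta(y,y').$$
For a point moving with constant velocity $\dot y$ within one cap or cut, put
$$Q(f)=\dot f_j\cdot\dot y,\qquad Q(f,\mu)=Q(f)+\dot\mu_j\,\theta(y,\dot y).$$
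Our maps are Lipschitz, so these derivatives exist almost everywhere on each segment and can be integrated. Let $w=|(\dot y_+,\dot y_-,\dot v)|$ and $\mathcal Q=w^2+|v|^2|\dot y|^2$. On a cut,
$$\theta(y,\dot y)=y_-\dot y_+-y_+\dot y_-+\dot z+O(\rho|\dot v|+|v||\dot y|). \tag{8}$$

Call two cuts *adjacent* if their walls border a common cell $P$. We write the estimates for a high cell $P$; the low case is obtained by exchanging the labels $+$ and $-$ and reversing the signs of $\theta$ and of the variations of $\mu$. Put $q=y_{j^-}$ and $q'=y'_{k^-}$, and let $v'$ be the coordinates of $y'$ outside $V_k$. With
$$R^2=q^2+q'^2+|v|^2+|v'|^2,\qquad R_v=|v|+|v'|,$$
we have
$$\theta(y,y')=\alpha(q-q')+O(\rho R+R_v),\qquad\theta(\bar y^j,y')=-\alpha q'+O(|v'|). \tag{9}$$

**Step 2. Building blocks.** Let $\kappa=s_j+\rho/10-(\lambda/\rho)|y-\bar y^j|^2$. For small $\lambda$ we have $\kappa\ge\rho/40$ on the cap and $\rho\le\kappa\le1.1\rho$ on the cut. Also, $\nabla\kappa(y)\cdot(y'-y)\ge\alpha/2$ when $y'$ is on another cut.

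For convex $\Psi\ge0$, the map $[\Psi]=\kappa\nabla\Psi-\Psi\nabla\kappa$ is monotone, since
$$Q([\Psi])=\kappa\ddot\Psi+(2\lambda/\rho)\Psi|\dot y|^2. \tag{10}$$
If $\Psi$ is a quadratic form, the Cauchy–Schwarz inequality gives
$$-[\Psi](y)\cdot(y'-y)\ge\max\Big\{-\frac{2\kappa^2}{\alpha}\Psi(y'),\ \frac\alpha4\Psi(y)-\frac{4\kappa^2}{\alpha}\Psi(y')\Big\}. \tag{11}$$

On nonnegative points, define the following sum over distant pairs, omitting terms with zero denominator:
$$H(y)=\sum\frac{y_{b'}-y_b}{y_b+y_{b'}}\,(y_be_{b'}-y_{b'}e_b).$$
Direct calculation gives
$$E(H)=\sum\frac{2(y_by'_{b'}-y_{b'}y'_b)^2}{(y_b+y_{b'})(y'_b+y'_{b'})}. \tag{12}$$

With the ordering used for $S_j$, we have $H(y)=S_j(y,\cdot)+\sum H_{bb'}(y_b,y_{b'})$, where
$$H_{bb'}(u,u')=\frac{2u'}{u+u'}\,(ue_{b'}-u'e_b).$$
For a scale $r$ with $\zeta<r\le r_0$, put
$$H_j^r(y)=S_j(y,\cdot)+\sum H_{bb'}\big(y_b+r,\ \max\{y_{b'}-r,0\}\big).$$
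This map is monotone on the cap. Indeed, a term vanishes for $y_{b'}\le r$, and otherwise contributes $2(u\dot u'-u'\dot u)^2/(u+u')^2$ to $Q$.

Let $\chi_r(t)=t^2$ for $|t|\le2r$, continued affinely as a $C^1$ function. Let $\psi:[0,\infty)\to[0,1]$ be Lipschitz, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Write $R_\pm=|(y_\mp,v)|$. We use one pair $(f^r,\mu^r)$ for each scale, and one further pair $(g,\mu^g)$:
$$f_j^r=H_j^r+\Big[\frac{\chi_r(z)}{4\alpha\rho^2}+\Gamma\sum_{b\notin V_j}\chi_r(y_b)\Big],\qquad\mu_j^r=\frac{y_+\psi(R_-/r)-y_-\psi(R_+/r)}{\alpha},$$
$$g_j=\big[\rho^{-7/4}|v|^2+\rho^{-7/2}|v_0|^2\big],\qquad\mu_j^g=\frac{y_++v_+}{\rho}.$$
The pair $(f^r,\mu^r)$ works very close to a cell, while $H$ and $(g,\mu^g)$ work at nonnegative points. Averaging over $r$ will bridge the two regimes.

**Step 3. Estimates.**

**Claim 2.** *On a single cut:*

*(i) $\frac1{10}Q(f^r)+\delta Q(g,\mu^g)\ge c_\rho\delta\mathcal Q$.*

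*(ii) $|\dot\mu^r\theta(y,\dot y)|\le C_\rho\mathcal Q$. Moreover, $\dot\mu^r\theta(y,\dot y)\ge-\frac9{10}Q(f^r)$ unless $R_+$ or $R_-$ lies in $[r/C,2r]$.*

*Proof.* (i) Write $Q=Q(f^r)$. Every distant pair $(b,b')$ outside $W_j$ satisfies
$$|y_b\dot y_{b'}-y_{b'}\dot y_b|\le C_\rho(\sqrt Q+rw),\qquad\dot y_b\dot y_{b'}\ge-C_\rho w\sqrt Q. \tag{13}$$
If $y_{b'}<2r$, this follows because (10) gives $|\dot y_{b'}|\le C_\rho\sqrt Q$. Otherwise, the term $H_{bb'}$ shows that $(\dot y_b,\dot y_{b'})$ is within $C\sqrt Q$ of a multiple of the positive vector $(y_b+r,y_{b'}-r)$, and (13) follows again.

Let $\beta=y_++v_+$, and let $\bar v_0$ be the sum of the entries of $v_0$. On the cut, $\beta+y_-+v_-+\bar v_0=\rho$. By Lemma 2(iii), (7) and (13),
$$y_-\dot y_+-y_+\dot y_-=(\rho-\bar v_0)\dot\beta+\beta\dot{\bar v}_0+O_\rho(\sqrt Q+rw),$$
$$\dot\beta\dot z=\alpha(\dot y_++\dot v_+)\dot v_-+\alpha(\dot y_-+\dot v_-)\dot v_++O(w|\dot v_0|)\ge-C_\rho w\sqrt Q-Cw|\dot v_0|.$$
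Substituting into (8),
$$\dot\mu^g\theta(y,\dot y)\ge\dot\beta^2-Cw\Big(|\dot v|+\frac{|\dot v_0|+|v||\dot y|}{\rho}\Big)-C_\rho w(\sqrt Q+rw).$$
By (10),
$$Q(g)\ge2\rho^{-3/4}|\dot v|^2+2\rho^{-5/2}|\dot v_0|^2+2\lambda\rho^{-11/4}|v|^2|\dot y|^2.$$
Since $w^2\le C(\dot\beta^2+|\dot v|^2)$, for small $\rho$ we obtain $Q(g,\mu^g)\ge c_\rho\mathcal Q-C_\rho w(\sqrt Q+rw)$. Statement (i) follows for small $\delta$ and $r_0$.

(ii) The first bound follows from (8) and $|\dot\mu^r|\le Cw$. If both $R_\pm$ exceed $2r$, then $\mu^r$ vanishes locally. Suppose that $R_+<r/C$; the case of $R_-$ is symmetric. Then $\mu^r=-y_-/\alpha$ and $y_+=\rho+O(r)$. Using (8) and $|\dot y_-\dot z|\le\frac34\rho\dot y_-^2+\dot z^2/(3\rho)$, we get
$$\dot\mu^r\theta(y,\dot y)\ge-\frac{\dot z^2}{3\alpha\rho}-C\Big(\rho|\dot v|^2+\frac{|v|^2|\dot y|^2}{\rho}\Big).$$
On the other hand, (10) gives
$$Q(f^r)\ge\frac{\dot z^2}{2\alpha\rho}+2\Gamma\Big(\rho|\dot v|^2+\frac{\lambda|v|^2|\dot y|^2}{\rho}\Big).$$
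A large $\Gamma$ completes the proof. ∎

**Claim 3.** *On adjacent cuts, $|E(g,\mu^g)|\le C_\rho R^2$, and:*

*(i) If $R\le r/C$, then $E(f^r,\mu^r)\ge R^2/10$.*

*(ii) At nonnegative points, $E(H)+\delta E(g,\mu^g)\ge c_\rho\delta R^2$.*

*(iii) At nonnegative points, $|E(f^r,\mu^r)-E(H)|\le C_\rho rR$.*

*Proof.* The first bound follows from the definitions and (9).

(i) Here $H_j^r(y)=S_j(y,\cdot)$, and similarly at $y'$. These terms contribute $S_k(y,y')-S_j(y,y')$. A distant pair with a label in $P$ is ordered in the same way by $j$ and $k$, while the pair $j^-,k^-$ is ordered in opposite ways. The contribution is therefore $2qq'+O(RR_v)$.

By (9), the multipliers contribute $(q-q')^2+O(\rho R^2+RR_v)$. By (9) and the first bound in (11), the terms in $z$ contribute at least $-\frac34(q^2+q'^2)-CR_v^2$. By the second bound in (11), the terms in $\Gamma$ contribute at least $\frac18\alpha\Gamma R_v^2-C\Gamma\rho^2R^2$. The total is at least
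$$\tfrac14(q^2+q'^2)+\big(\tfrac18\alpha\Gamma-C\big)R_v^2-CRR_v-C(\rho+\Gamma\rho^2)R^2.$$
This is at least $R^2/10$ for large $\Gamma$ and small $\rho$.

(ii) We have $\mu_k^g(y')-\mu_j^g(y)=(q-q'+O(R_v))/\rho$. By (9), the multipliers contribute $(\alpha/\rho)(q-q')^2+O(R^2+RR_v/\rho)$. By (11),
$$E(g)\ge\tfrac18\alpha\rho^{-7/4}R_v^2-C\rho^{1/4}R^2-C\rho^{-3/2}R_v^2.$$
Here we used that $k^-\in N_j^+$ and $j^-\in N_k^+$, so that $q$ and $q'$ do not receive the weight $\rho^{-7/2}$. For small $\rho$, it follows that
$$E(g,\mu^g)\ge(\alpha/\rho)\big((q-q')^2+R_v^2\big)-C\rho^{-1/4}R^2.$$
If $(q-q')^2+R_v^2\ge\sqrt\rho\,R^2$, this is at least $R^2$, and $E(H)\ge0$. Otherwise $q,q'\ge R/2$ and $R_v\le\rho^{1/4}R$. The pair $j^-,k^-$ in (12) then gives $E(H)\ge R^2/C$, which suffices for small $\delta$.

(iii) Both $f_j^r-H$ and $\mu_j^r$ are $O_\rho(r)$, so we may assume that $R\le\rho/C$. The coordinates of $y'-y$ outside $P$ are $O(R)$, and so is $\theta(y,y')$. It remains to check that the components of $f_j^r-H$ in $P$ are $O_\rho(rR)$.

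For the bracketed term this holds because $\chi_r(t)\le4r|t|$. For $b\in P$, the $b$-component of $H_{bb'}$ is $-2u'^2/(u+u')$, with $u\ge\rho/2$ and $u'=O(R)$. Shifting the arguments by at most $r$ changes it by $O_\rho(rR)$. ∎

**Claim 4.** *At nonnegative points of distinct nonadjacent cuts, $E(H)+\delta E(g,\mu^g)\ge c_\rho\delta$.*

*Proof.* If $W_j$ and $W_k$ contain a distant pair, then (12) gives $E(H)\ge1/C$, which suffices for small $\delta$. By Lemma 2(iv), we may therefore assume that $j$ borders the high cell, and $k$ the low cell, of a third wall $l$. We may also assume that $E(H)<\rho^4$.

Each $b\in\{j^-\}\cup N_j^-$ is distant from $l^-\in W_k$. We have $y'_{l^-}\ge\alpha/2$, while $y_{l^-}$ and $y'_b$ are at most $\rho$. So (12) gives $y_b=O(\rho^2)$, and hence $\mu_j^g(y)\ge1-C\rho-C|v_0|/\rho$. The symmetric argument gives $\mu_k^g(y')=O(\rho)$.

Since $\theta(y,y')=-\alpha^2+O(\rho)$, the multipliers contribute at least $\alpha^2-C\rho-C|v_0|/\rho$. Next, $W_k\subset V_j\cup N_j^+$ and $W_j\subset V_k\cup N_k^-$. Thus the coordinates of the other point that receive the weight $\rho^{-7/2}$ in (11) are $O(\rho)$, and
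$$E(g)\ge\tfrac14\alpha\rho^{-7/2}|v_0|^2-C\rho^{1/4}.$$
Hence $E(g,\mu^g)\ge\alpha^2/2$ for small $\rho$. ∎

**Step 4. Averaging over scales.** Let $r_i=2^{-i}r_0$, and put
$$f=\frac1N\sum_{i=1}^Nf^{r_i}+\delta g,\qquad\mu=\frac1N\sum_{i=1}^N\mu^{r_i}+\delta\mu^g.$$

At any point of a cut, only boundedly many scales are exceptional in Claim 2(ii). Hence $Q(f,\mu)\ge(c_\rho\delta-C_\rho/N)\mathcal Q$.

At nonnegative points of adjacent cuts, apply Claim 3(i) to the scales $r_i\ge CR$, and Claim 3(ii) and (iii) to the others. The latter scales sum to at most $2CR$. Hence $E(f,\mu)\ge(c_\rho\delta-C_\rho/N)R^2$. At nonnegative points of other pairs of cuts, Claim 4 gives $E(f,\mu)\ge c_\rho\delta-C_\rho r_0$.

Take $r_0$ small and then $N$ large. For some $c>0$ we obtain
$$Q(f,\mu)\ge c\mathcal Q,\qquad E(f,\mu)\ge cR^2,\qquad E(f,\mu)\ge c \tag{14}$$
on single, adjacent and nonadjacent cuts, respectively.

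The last two bounds have so far been proved at nonnegative points, which covers $\zeta=0$. They persist, with a smaller $c$, for small $\zeta>0$. For adjacent pairs with $R\le r_N/C$, Claim 3(i) applies at every scale and does not require nonnegativity. For all other pairs the bounds follow from continuity and compactness.

On each cap, the term $\delta g$ gives $Q(f)\ge c|\dot v|^2$. Finally, $H(y)\cdot y=0$ and $H(y)\cdot e_*=-1+O(\rho)$ at nonnegative points of a cap. Hence $f_j(y)\cdot(y-e_*)\ge3/4$ on the cap, for small $\delta$, $r_0$ and $\zeta$.

**Step 5. Inserting the cone.** Let $(\sigma,\tau)$ be the chart value of the part of $y\in D_j$ supported on $V_j$. Let $\hat\sigma$ and $\hat\tau$ be the projections of $\sigma+\tau$ onto $\mathcal C$ and $\mathcal C^\circ$. By Moreau's (1962) decomposition, $\hat\sigma+\hat\tau=\sigma+\tau$ and $(\hat\sigma,\hat\tau)\in\mathcal N$. Put
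$$\nu=\sigma-\hat\sigma,\qquad y^\perp=\iota_j(\nu,-\nu)+v,\qquad\hat y=y-y^\perp.$$
These maps are Lipschitz, and $\pi_j\hat y=(\hat\sigma,\hat\tau)$. Define
$$\varphi_j(y)=M(\hat y,\cdot)-M(\cdot,y^\perp)+|\nu|^2\big(\Lambda(y-\bar y^j)-\omega\nabla s_j\big).$$

For any two points, with $\Delta$ denoting differences, the first two terms contribute
$$M(\Delta\hat y,\Delta\hat y)-M(\Delta y^\perp,\Delta y^\perp) \tag{15}$$
to the monotonicity expression. For two elements of $\mathcal N$, the value of $B$ on their difference is
$$\Theta:=-\hat\tau\cdot\hat\sigma'-\hat\tau'\cdot\hat\sigma,$$
a sum of two nonnegative terms. The value of $B$ on $(\nu,-\nu)$ is $-|\nu|^2$.

Within a cap, (15) therefore contributes at least $\frac12|\dot\nu|^2-C|\dot v|^2$ to $Q(\varphi)$. The last term of $\varphi_j$ contributes at least
$$-\tfrac14|\dot\nu|^2+\big(\Lambda-C(\Lambda\rho+\omega)^2\big)|\nu|^2|\dot y|^2.$$

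On adjacent cuts, use a common chart on $V_j\cup V_k$, which is legitimate because $\mathcal N$ is $\mathbb G$-invariant. In this chart $M$ agrees with $B$ except on the pair $j^-,k^-$. So (15) is at least $\Theta-C(R^2+|\nu|^2+|\nu'|^2)$. The last terms of $\varphi_j$ and $\varphi_k$ add at least $(\omega\alpha/2-C\Lambda\rho)(|\nu|^2+|\nu'|^2)$.

Taking $\omega$ large, then $\Lambda$ large, and then $\rho$ small, we obtain
$$Q(\varphi)\ge\tfrac14|\dot\nu|^2+|\nu|^2|\dot y|^2-C|\dot v|^2,\qquad E(\varphi)\ge\Theta+|\nu|^2+|\nu'|^2-CR^2.$$

Put $h=f+\gamma\varphi$ with $\gamma$ small. Then each $h_j$ is monotone and satisfies $h_j(y)\cdot(y-e_*)\ge1/2$. Moreover, (14) holds for $(h,\mu)$, with a smaller $c$, when $\mathcal Q$ and $R^2$ are replaced by
$$\mathcal Q^+=\mathcal Q+|\dot\nu|^2+|\nu|^2|\dot y|^2,\qquad\mathcal R^+=R^2+|\nu|^2+|\nu'|^2+\Theta.$$

**Step 6. The multipliers.** Define
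$$F_j(y)=\theta(y,\cdot)+\varepsilon h_j(y),\qquad m_j=1+\varepsilon\mu_j.$$
Since $\theta$ is skew-symmetric and does not involve the label $*$, the map $F_j$ is monotone and satisfies statement (iii) of the lemma. At the points $t$ in statement (i) we have $v=0$ and $\nu=0$. There $h_j(t)=S_j(t,\cdot)+\gamma M(t,\cdot)$, which gives (3). It remains to prove statement (ii). From now on, implied constants may depend on every parameter except $\varepsilon$.

On a single cut,
$$\varepsilon^{-1}Q(mF)=m\,Q(h,\mu)+\varepsilon\dot\mu\big(h\cdot\dot y-\mu\,\theta(y,\dot y)\big).$$
Each of $\dot\mu$, $\theta(y,\dot y)$ and $f\cdot\dot y$ is $O(\sqrt{\mathcal Q})$. Also,
$$\varphi\cdot\dot y=\hat\tau\cdot\dot{\hat\sigma}+O(\sqrt{\mathcal Q^+}).$$
The first term on the right is zero: with $\hat\tau$ held fixed, its product with the moving vector $\hat\sigma$ is nonpositive and vanishes at the current point. Thus $\varepsilon^{-1}Q(mF)\ge(c/2-O(\varepsilon))\mathcal Q^+$.

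On distinct cuts, $E(mF)=\varepsilon E(h,\mu)+\varepsilon^2E(\mu h)$. For nonadjacent cuts, this is positive when $\varepsilon$ is small.

For adjacent cuts, both values of $\mu$ equal $\mu_P+O(R)$, where $\mu_P=\delta$ for a high cell and $\mu_P=0$ for a low cell. We have $E(h)=E(h,\mu)+O(R^2)\ge-O(R^2)$. Next, $f_j(y)\cdot(y'-y)=O(R)$. Since $M(\hat y,\hat y)=0$ and $|\hat\tau\cdot\hat\sigma'|\le\Theta$, it follows that
$$h_j(y)\cdot(y'-y)=O(R+|\nu|+|\nu'|+\Theta),$$
and the same bound holds for $h_k(y')\cdot(y'-y)$. Therefore $E(\mu h)\ge-O(\mathcal R^+)$, and
$$E(mF)\ge\varepsilon(c-O(\varepsilon))\mathcal R^+.$$
A small rational $\varepsilon$ gives statement (ii), as well as $1/2\le m_j\le2$. ∎
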